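# A short proof that random tubes have no absolutely continuous spectrum in spectral gaps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boutet de Monvel, Stollmann and Stolz proved that a random potential on a quasi-one-dimensional set creates no absolutely continuous spectrum outside the spectrum of the background operator. We give a short direct proof. One weighted estimate and Plancherel's theorem bound the total probability that can ever cross a sphere, and this bound is arbitrarily small on suitable spheres. The same estimate gives their theorems on sparse potentials. It also gives the pure point statement for quasi-one-dimensional sets that they left open.

## 1. Introduction

### The model

We use the assumptions of [BSS]. Let $p\ge2$ and $p>d/2$. In $L^2(\mathbb R^d)$ consider
$$H_\omega=H_0+V_\omega,\qquad H_0=-\Delta+V_0,\qquad V_\omega=\sum_{i\in\Sigma}\omega_if_i .$$

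- **(A1)** $V_0$ is real and uniformly locally in $L^p$.
- **(A2)** $\Sigma\subset\mathbb R^d$ is uniformly discrete.
- **(A3)** Each $f_i$ is real and supported in the ball $B(i,\rho)$, and $\sup_i\|f_i\|_{L^p}<\infty$.
- **(A4)** The $\omega_i\in[0,1]$ are independent, with distributions $\mu_i$.

Put $p_i(\varepsilon)=\mathbb P(\omega_i\ge\varepsilon)$. The next assumption is used only for statements about point spectrum.

- **(A5)** $V_0$ and all $f_i$ lie in $L^{(d+1)/2}_{\rm loc}$. For some $k\in\Sigma$, the function $f_k$ is bounded and of one sign, and $|f_k|\ge c>0$ on some ball.

Let $m_k$ be the mass of the absolutely continuous part of $\mu_k$.

The main theorem of [BSS], which its authors call their strongest result, is the following.

**Theorem 1** ([BSS, Theorem 4.1]). *Assume (A1)–(A4). Suppose that $\Sigma$ is quasi-one-dimensional, that is,*
$$\sup_{R\ge0}\#\{i\in\Sigma:R<|i|\le R+1\}<\infty,$$
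*and that $\sup_ip_i(\varepsilon)<1$ for every $\varepsilon>0$. Then almost surely $\sigma_{\rm ac}(H_\omega)\subset\sigma(H_0)$.*

We prove it in Sections 2 and 3. Sections 4 and 5 are not needed for that proof. They establish the following extension.

**Theorem 2.** *Assume (A1)–(A4), and suppose that for every $\varepsilon>0$*
$$\limsup_{|i|\to\infty}p_i(\varepsilon)<1,\qquad \sup_{R\ge0}\ \sum_{R\le|i|<R+1}p_i(\varepsilon)<\infty. \tag{1}$$

*(a) Almost surely $\sigma_{\rm ac}(H_\omega)\subset\sigma(H_0)$.*

*(b) If (A5) also holds, then $\mathbb P\{\sigma_{\rm c}(H_\omega)\subset\sigma(H_0)\}\ge m_k$.*

### Previous results

Besides Theorem 1, [BSS] proves conclusions (a) and (b) in two cases:

- $p_i(\varepsilon)=o(|i|^{1-d})$ (their Theorem 3.1);
- the unit shell at radius $R$ contains $O(R^{m-1})$ sites and $p_i(\varepsilon)=o(|i|^{1-m})$, where $1\le m\le d$ (their Theorem 4.3).

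Both cases satisfy (1), as does the setting of Theorem 1.

The only earlier proof of Theorem 1 that I know is the one in [BSS]. It invokes a strengthened form of a comparison theorem of Stollmann and Stolz [SS] (see also [MSS]), which belongs to the trace-class decoupling method of Simon and Spencer [SiSp]. That method is still used for related lattice problems [AQ]. The comparison theorem charges each decoupling surface for its generalized area. So [BSS] must control how far out the barriers occur, and must cut each sphere into caps and a "swiss cheese" remainder that are estimated separately. Their point spectrum results invoke a second comparison theorem, due to Stolz [St].

For a one-dimensional random boundary of the discrete half-plane, Jakšić and Molchanov proved pure point spectrum outside the free spectrum [JM]. For continuum surface models, localization is known near spectral edges under further hypotheses; see [BNSS].

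### What is new

1. **A simpler proof of Theorem 1.** It uses no comparison theorem, decoupled operator, resolvent kernel estimate or scattering theory. The area of a sphere never enters. The only probabilistic input is that arbitrarily wide barriers occur somewhere. The analytic inputs are the textbook facts (F1) and (F2) below.
2. **One hypothesis for all three theorems.** Condition (1) also improves $o$ to $O$ in the two cases above when $d>1$, respectively $m>1$.
3. **Pure point spectrum for tubes.** Theorem 2(b) applies under the hypotheses of Theorem 1 and (A5). The authors of [BSS] state in their Section 4 that they could not prove this. I know of no later proof.

Several ingredients are classical. Conjugation by a slowly varying weight is due to Combes and Thomas [CT]. The Plancherel bound in Section 3 is Rosenblum's lemma [R]. The principle that almost commuting cutoffs force singular spectrum appears abstractly in Voiculescu's work [V]. Section 5 follows the barrier strategy of [KMP, St] and the ideas of Simon and Wolff [SW]; for resolvent expansions through chains of barriers on graphs, see [MZ].

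## 2. The weighted estimate

We write $\|\cdot\|$ for the $L^2$ norm and $\|\cdot\|_{\rm HS}$ for the Hilbert–Schmidt norm. Inner products are linear in the second argument. Fix a real $E_0\notin\sigma(H_0)$ and write $H=H_\omega$. Constants $C$ may depend on the model and on $E_0$, but not on $\omega\in[0,1]^\Sigma$ or on the radius $r$ below.

The function $V_*=|V_0|+\sum_i|f_i|$ is uniformly locally in $L^p$. This has two standard consequences.

**(F1)** $V_*$ is $\Delta$-bounded with relative bound zero [RS, Theorem XIII.96]. So $H$ is self-adjoint on $W^{2,2}(\mathbb R^d)$, and
$$\|V_*u\|\le C\|(1-\Delta)u\|,\qquad \|(1-\Delta)u\|\le C(\|Hu\|+\|u\|).$$

**(F2)** $\|e^{-H}\|_{L^2\to L^\infty}\le C$ [Si, Theorem B.1.1]. The bound is uniform in $\omega$ by Feynman–Kac comparison with $-\Delta-V_*$.

Let $P$ be a spectral projection of $H$ for a subset of $[E_0-1,E_0+1]$. By (F2), $P=e^{-H}(e^HP)$ is bounded from $L^2$ to $L^\infty$. So an orthonormal basis $(\phi_j)$ of its range satisfies $\sum_j|\phi_j(x)|^2\le C$ almost everywhere. Hence
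$$\|hP\|_{\rm HS}\le C\|h\|\qquad\text{for every function }h\in L^2. \tag{2}$$

For $0<\gamma\le1$ and $r\ge0$, define a weight concentrated near the sphere of radius $r$, and a weighted norm:
$$w_r(x)=\frac1{\cosh\big(\gamma(\sqrt{1+|x|^2}-r)\big)},\qquad [u]_r=\|(1-\Delta)(w_ru)\|.$$
The weight is comparable to $e^{-\gamma||x|-r|}$ with absolute constants. It satisfies $|\nabla w_r|\le\gamma w_r$ and $|\Delta w_r|\le(d+1)\gamma w_r$. Therefore
$$\|w_ru\|\le[u]_r,\qquad \|w_r\nabla u\|\le2[u]_r,\qquad \|[\Delta,w_r]u\|\le(d+5)\gamma\,[u]_r. \tag{3}$$

Given $\varepsilon>0$, call a site $i$ *active* if $\omega_i\ge\varepsilon$. Put
$$U=\sum_{i\text{ active}}\omega_if_i,\qquad S(r)=\sum_{i\text{ active}}e^{-2\gamma||i|-r|}<\infty .$$
The supports of the $f_i$ have bounded overlap, their $L^2$ norms are bounded, and $w_r\le Ce^{-\gamma||i|-r|}$ on the support of $f_i$. Hence
$$\|w_rU\|^2\le CS(r),\qquad |w_rU|\le CS(r)^{1/2}V_*. \tag{4}$$

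**Lemma 3.** *There are $\gamma,\varepsilon,\delta\in(0,1]$ such that the following holds for all $\omega$ and all $r\ge0$. Let $J=[E_0-\delta,E_0+\delta]$, let $P=1_J(H)$, and let $(\phi_j)$ be an orthonormal basis of the range of $P$. Then*
$$\|(1-\Delta)w_rP\|_{\rm HS}^2=\sum_j[\phi_j]_r^2\le CS(r). \tag{5}$$

*Proof.* Write $w=w_r$ and let $u\in W^{2,2}$. Since $E_0\notin\sigma(H_0)$, we have $[u]_r\le C\|(H_0-E_0)wu\|$. Moreover
$$(H_0-E_0)wu=w(H-E_0)u-wUu-(V_\omega-U)wu-[\Delta,w]u .$$
As $|V_\omega-U|\le\varepsilon V_*$, (F1) and (3) bound the last two terms by $C(\varepsilon+\gamma)[u]_r$. These constants do not depend on $\varepsilon$ or $\gamma$. Fix $\varepsilon$ and $\gamma$ so small that the two terms can be absorbed on the left. Then
$$[u]_r^2\le C_1\big(\|w(H-E_0)u\|^2+\|wUu\|^2\big). \tag{6}$$

Choose $\delta\le1$ with $C_1\delta^2\le\frac14$. Since $P$ commutes with $H$,
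$$\|w(H-E_0)P\|_{\rm HS}=\|wP\cdot(H-E_0)P\|_{\rm HS}\le\delta\|wP\|_{\rm HS}.$$
Sum (6) over $u=\phi_j$, and apply (2) and (4) to $wUP$. This gives
$$\sum_j[\phi_j]_r^2\le\tfrac14\|wP\|_{\rm HS}^2+CS(r).$$
The right side is finite by (2), because $w\in L^2$. By (3), $\|wP\|_{\rm HS}^2\le\sum_j[\phi_j]_r^2$, so the first term can be absorbed too. ∎

From now on $\gamma,\varepsilon,\delta,J$ are as in Lemma 3, and $I=(E_0-\delta/2,E_0+\delta/2)$. These objects are not random. Countably many such intervals $I$ cover $\mathbb R\setminus\sigma(H_0)$, so it suffices to prove almost sure statements on one of them.

## 3. Proof of Theorem 1

Fix a smooth $\theta:\mathbb R\to[0,1]$ that equals $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$. For $r\ge1$ put
$$\theta_r(x)=\theta(|x|-r),\qquad D_ru=[\Delta,\theta_r]u=2\nabla\theta_r\cdot\nabla u+(\Delta\theta_r)u .$$
The coefficients of $D_r$ are uniformly bounded. They are supported in the shell $r\le|x|\le r+1$, where $w_r\ge1/\cosh2$. So (3) gives
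$$\|D_ru\|\le C[u]_r,\qquad |\langle v,D_ru\rangle|\le C[v]_r\|D_ru\|. \tag{7}$$

**Proposition 4.** *If $\liminf_{r\to\infty}S(r)=0$, then $H$ has no absolutely continuous spectrum in $I$.*

*Proof.* Otherwise the range of $P$ contains a vector $\psi\ne0$ with spectral measure $\tau(E)\,dE$, where $\tau\le1$. Indeed, take a nonzero absolutely continuous vector in that range, restrict it spectrally to a set where its density is bounded, and rescale. Put $\psi_t=e^{-\mathrm itH}\psi$.

For any $\phi\in L^2$, the spectral theorem gives $\langle\phi,\psi_t\rangle=\int e^{-\mathrm itE}h(E)\tau(E)\,dE$ for some $h$ with $\int|h|^2\tau\le\|\phi\|^2$. By Plancherel's theorem,
$$\int_{\mathbb R}|\langle\phi,\psi_t\rangle|^2\,dt\le2\pi\|\phi\|^2 .$$
Apply this to $\phi=T^*e_l$, where $T=(1-\Delta)w_rP$ and $(e_l)$ is an orthonormal basis of $L^2$. Summing over $l$ and using (5),
$$\int_{\mathbb R}[\psi_t]_r^2\,dt\le2\pi\|T\|_{\rm HS}^2\le CS(r). \tag{8}$$

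Now consider $q(t)=\langle\psi_t,\theta_r\psi_t\rangle\ge0$, the mass inside the sphere. For fixed $r$, the function $\theta_r$ is at most a constant times $w_r^2$. So $q$ is integrable by (8), and $\liminf_{t\to\infty}q(t)=0$. By (7),
$$|q'(t)|=|\langle\psi_t,D_r\psi_t\rangle|\le C[\psi_t]_r^2 .$$
Therefore
$$\langle\psi,\theta_r\psi\rangle=q(0)\le\int_0^\infty|q'(t)|\,dt\le CS(r).$$
Let $r\to\infty$ along a sequence with $S(r)\to0$. We obtain $\|\psi\|^2=0$, a contradiction. ∎

*Proof of Theorem 1.* Fix $L\in\mathbb N$. The shells $\{r-L\le|x|<r+L\}$ with $r=L,3L,5L,\dots$ are disjoint, and each contains at most $CL$ sites. So, independently, each has no active site with probability at least $(1-\sup_ip_i(\varepsilon))^{CL}>0$. Almost surely infinitely many of them have no active site. For each such shell, quasi-one-dimensionality gives
$$S(r)\le C\sum_{l\ge L}e^{-2\gamma l}.$$
As $L$ is arbitrary, $\liminf_{r\to\infty}S(r)=0$ almost surely. Apply Proposition 4. ∎

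## 4. Proof of Theorem 2(a)

Part (a) follows at once from Proposition 4 and the next lemma. The quantitative bounds in the lemma are needed only for part (b).

**Lemma 5.** *Assume (1). There is $\alpha>0$ such that, almost surely, there are radii $r_n$, defined for all large $n$, with*
$$r_{n+1}-r_n\to\infty,\qquad r_n\le n^\alpha,\qquad S(r_n)\le n^{-2}. \tag{9}$$

*Proof.* Write $p_i=p_i(\varepsilon)$ and $L_n=2\gamma^{-1}\log n$. By the first condition in (1), $1-p_i\ge e^{-Cp_i}$ for large $|i|$. By the second, a shell of width $2L_n$ lying outside a fixed ball has no active site with probability at least $n^{-a}$, for a constant $a>0$.

For large $n$, the region $n^{a+3}\le|x|<(n+1)^{a+3}$ contains at least $n^{a+1}$ disjoint such shells. The probability that all of them contain an active site is at most $(1-n^{-a})^{n^{a+1}}\le e^{-n}$. By Borel–Cantelli, almost surely one of them has no active site, for every large $n$. Let $r_n$ be its middle radius. The first two claims hold with $\alpha=a+4$.

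Let $X_m$ count the active sites with $m\le|i|<m+1$. By (1),
$$\mathbb E\,e^{X_m}=\prod_{m\le|i|<m+1}\big(1+(e-1)p_i\big)\le C .$$
So $\mathbb P(X_m>2\log m)\le Cm^{-2}$, and almost surely $X_m\le C_\omega\log(m+2)$ for all $m\ge0$. Hence
$$S(r_n)\le C_\omega'\sum_{l\ge L_n-1}\log(r_n+l+2)\,e^{-2\gamma l}=O(n^{-4}\log n).$$
This proves the third claim. ∎

## 5. Proof of Theorem 2(b)

The criterion used in [BSS] requires each barrier to beat the volume of the neighbouring regions. Here each barrier only has to gain a factor $2$. The accumulated gain $2^n$ then beats all volumes, which are polynomial in $n$.

Fix $\omega$ with $\omega_k=0$, and put $H(\lambda)=H_\omega+\lambda f_k$.

**Proposition 6.** *Suppose that (9) holds. There is a Lebesgue-null Borel set $Z\subset I$ such that, for every $\lambda\in[0,1]$, the spectral measures of $H(\lambda)$ are pure point on $I\setminus Z$.*

*Proof.* Throughout, $n$ is large.

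**Step 1: the set $Z$.** Let $H^{(n)}$ be obtained from $H_\omega$ by setting $\omega_i=0$ for $|i|>r_{n+1}+1+\rho$. It does not depend on $\lambda$. Section 2 applies to it; denote the corresponding objects by $P_n$, $U_n$ and $S_n$. Note that $S_n\le S$.

We have $\int_0^\infty w_r(x)^2\,dr\ge1/\gamma$ for every $x$. Integrating $\|w_rP_n\|_{\rm HS}^2\le CS_n(r)$ over $r$ therefore bounds the rank of $P_n$ by a constant times the number of active sites of $H^{(n)}$. So the rank is at most $n^\kappa$, where $\kappa=\alpha d+1$.

Let $(\phi_{nj})_j$ be an orthonormal basis of the range of $P_n$ with $H^{(n)}\phi_{nj}=E_{nj}\phi_{nj}$. Define
$$a_{nj}=n^{-\kappa-2}+\sum_{m=n-1}^{n+1}[\phi_{nj}]_{r_m}^2,\qquad F_n(E)=\sum_j\frac{a_{nj}}{|E-E_{nj}|}.$$
By (5) and (9), $\sum_ja_{nj}\le Cn^{-2}$. For $0<s<1$, subadditivity of $t^s$ and Hölder's inequality give
$$\int_IF_n(E)^s\,dE\le C_s\sum_ja_{nj}^s\le C_s'\,n^{\kappa(1-s)-2s}.$$
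This is summable in $n$ when $s$ is close to $1$. Hence
$$Z=\{E\in I:F_n(E)\not\to0\}$$
is a null set.

**Step 2: decay of solutions.** Fix $E\in I\setminus Z$ and $R\ge|k|+\rho$. Let $z=E+\mathrm i\eta$ with $0<\eta\le\delta/2$. Suppose that $u\in W^{2,2}$ satisfies $(H(\lambda)-z)u=0$ outside $B(0,R)$. We claim that
$$\|1_{\{r_n\le|x|\le r_{n+1}\}}u\|\le C'n^{\kappa+2}2^{-n}\|(1-\Delta)u\|\qquad(n\ge n_0), \tag{10}$$
where $C'$ and $n_0$ do not depend on $u$ or $\eta$.

Put
$$b_n=\|D_{r_n}u\|,\qquad \beta=b_{n-1}+b_{n+1},\qquad v=(\theta_{r_{n+1}}-\theta_{r_{n-1}})u .$$
Take $n$ so large that $r_{n-1}>R$. The potentials of $H^{(n)}$ and $H(\lambda)$ agree on the support of $v$, so
$$g:=(H^{(n)}-z)v=D_{r_{n-1}}u-D_{r_{n+1}}u .$$
Thus $\|g\|\le\beta$, and $|\langle\phi_{nj},g\rangle|\le Ca_{nj}^{1/2}\beta$ by (7).

First consider
$$P_nv=\sum_j\frac{\langle\phi_{nj},g\rangle}{E_{nj}-z}\,\phi_{nj}.$$
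Since $[\phi_{nj}]_{r_n}\le a_{nj}^{1/2}$ and $|E_{nj}-z|^{-1}\le|E_{nj}-E|^{-1}\le n^{\kappa+2}F_n(E)$, we get
$$[P_nv]_{r_n}\le CF_n(E)\beta,\qquad \|P_nv\|\le n^{\kappa+2}F_n(E)\beta. \tag{11}$$

Next consider $v'=(1-P_n)v$, which satisfies $(H^{(n)}-z)v'=g-P_ng$. The distance from $z$ to $\mathbb R\setminus J$ is at least $\delta/2$. So the spectral theorem and (F1) give
$$\|(1-\Delta)v'\|\le C\beta. \tag{12}$$
Because $|z-E_0|\le\delta$ and $C_1\delta^2\le\frac14$, estimate (6) remains true with $z$ in place of $E_0$ and $4C_1$ in place of $C_1$. Hence
$$[v']_{r_n}\le C\big(\|w_{r_n}g\|+\|w_{r_n}P_ng\|+\|w_{r_n}U_nv'\|\big).$$
The first term is $o(1)\beta$ as $n\to\infty$, since $g$ is supported in the unit shells at $r_{n\pm1}$ and $|r_{n\pm1}-r_n|\to\infty$. The second is at most $CS(r_n)^{1/2}\beta$ by (5). The third obeys the same bound by (4), (F1) and (12).

Together with (11), this shows $[v]_{r_n}\le o(1)\beta$, uniformly in $u$ and $\eta$. Since $v=u$ near the unit shell at $r_n$, (7) now yields
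$$b_n\le C[v]_{r_n}\le\tfrac14(b_{n-1}+b_{n+1})\qquad(n\ge n_0).$$

All $b_n$ are at most $C\|(1-\Delta)u\|$. So $M_n=\sup_{m\ge n}b_m$ is finite, and $M_n\le\frac12M_{n-1}$ for $n\ge n_0$. It follows that $b_n\le C2^{n_0-n}\|(1-\Delta)u\|$. Finally, $v=u$ for $r_n\le|x|\le r_{n+1}$, and $\|v\|\le Cn^{\kappa+2}\beta$ for large $n$ by (11) and (12). This proves (10).

**Step 3: eigenvalues.** Let $\varphi\ne0$ be a compactly supported $L^2$ function, and let $\nu$ be its spectral measure for $H(\lambda)$. Then
$$\int\frac{d\nu(t)}{(t-E)^2}=\infty\qquad\text{for }\nu\text{-almost every }E\in I. \tag{13}$$
Indeed, consider the set of $E\in I$ where the integral is at most $M$. An interval of length $\ell$ that meets this set has $\nu$-measure at most $M\ell^2$, and $O(1/\ell)$ such intervals cover the set. Letting $\ell\to0$ shows that the set is $\nu$-null.

Take $E\in I\setminus Z$ at which the integral in (13) diverges. Then $\|(H(\lambda)-E-\mathrm i\eta)^{-1}\varphi\|\to\infty$ as $\eta\downarrow0$. So the unit vectors
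$$u_\eta=\frac{(H(\lambda)-E-\mathrm i\eta)^{-1}\varphi}{\|(H(\lambda)-E-\mathrm i\eta)^{-1}\varphi\|}$$
satisfy $(H(\lambda)-E)u_\eta\to0$. They are bounded in $W^{2,2}$ by (F1), and they have uniformly small tails by (10). By Rellich's theorem a subsequence converges in $L^2$. Its limit is an eigenvector with eigenvalue $E$, because $H(\lambda)$ is closed.

Thus on $I\setminus Z$ the measure $\nu$ is carried by the countable set of eigenvalues. Compactly supported $\varphi$ are dense, so the proposition follows. ∎

It remains to remove the set $Z$. This is the usual combination of spectral averaging [SW, CH] and unique continuation; compare [St]. We include the argument. It uses the following theorem of Jerison and Kenig [JK]:

> Let $N\ge3$ and $V\in L^{N/2}_{\rm loc}(\mathbb R^N)$. If $\Psi\in W^{2,2}_{\rm loc}(\mathbb R^N)$ solves $\Delta\Psi=V\Psi$ and vanishes on a nonempty open set, then $\Psi=0$.

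**Lemma 7.** *Assume (A5), and let $Z$ be a bounded Lebesgue-null Borel set. Then $1_Z(H(\lambda))=0$ for Lebesgue-almost every $\lambda\in\mathbb R$.*

*Proof.* Let $G=|f_k|^{1/2}$. Replacing $\lambda$ by $-\lambda$ if necessary, we may assume $H(\lambda)=H_\omega+\lambda G^2$. Fix $\varphi\in L^2$ and $z$ with $\operatorname{Im}z>0$. The function
$$h(\lambda)=\langle G\varphi,(H(\lambda)-z)^{-1}G\varphi\rangle$$
is bounded and analytic for $\operatorname{Im}\lambda\le0$. With $y=(H(-\mathrm i)-z)^{-1}G\varphi$, we have
$$\|Gy\|^2\le\operatorname{Im}h(-\mathrm i)\le\|\varphi\|\,\|Gy\|.$$
So Poisson's formula gives
$$\int_{\mathbb R}\operatorname{Im}h(\lambda)\,\frac{d\lambda}{\pi(1+\lambda^2)}=\operatorname{Im}h(-\mathrm i)\le\|\varphi\|^2 .$$
This bound is uniform in $z$. Thus the spectral measure of $G\varphi$, averaged in $\lambda$ with this weight, has a bounded Poisson integral and is absolutely continuous. Letting $\varphi$ run through a countable dense set, we get $G\,1_Z(H(\lambda))=0$ for almost every $\lambda$.

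Fix such a $\lambda$, and let $\psi$ lie in the range of $1_Z(H(\lambda))$. Since $Z$ is bounded,
$$\Psi(\cdot,t)=\sum_{m\ge0}\frac{t^{2m}}{(2m)!}H(\lambda)^m\psi$$
is a smooth function of $t$ with values in $W^{2,2}$, and it stays in the same range. Hence $G\Psi=0$, so $\Psi$ vanishes on a nonempty open subset of $\mathbb R^{d+1}$. Also $\partial_t^2\Psi=H(\lambda)\Psi$, that is,
$$\Delta_{x,t}\Psi=(V_0+V_\omega+\lambda f_k)\Psi .$$
By (A5), the Jerison–Kenig theorem applies with $N=d+1$ when $d\ge2$. When $d=1$, add a dummy variable and take $N=3$, using $L^2_{\rm loc}\subset L^{3/2}_{\rm loc}$. Hence $\psi=\Psi(\cdot,0)=0$. ∎

*Proof of Theorem 2(b).* Setting $\omega_k=0$ can only decrease $S$. So by Lemma 5, for almost every $(\omega_i)_{i\ne k}$, Proposition 6 applies on each of our countably many intervals $I$.

Fix such $(\omega_i)_{i\ne k}$. By Proposition 6 and Lemma 7, $\sigma_{\rm c}(H(\lambda))\subset\sigma(H_0)$ for Lebesgue-almost every $\lambda\in[0,1]$. These $\lambda$ form a set of $\mu_k$-measure at least $m_k$. The event $\{\sigma_{\rm c}(H_\omega)\subset\sigma(H_0)\}$ is measurable [CL, Chapter V], so Fubini's theorem completes the proof. ∎
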